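# Optimum Pretimed Signals at an Isolated Urban Crossroads with Random Arrivals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an isolated crossroads at which vehicles arrive at random and time is lost at every change of phase. For Poisson or, more generally, Lévy arrivals, we show that the exact mean waiting time at a given period is strictly convex in the green-times, and we characterize the unique optimum at every load. We then optimize over all pretimed plans, in which each cycle may have its own length and its own green-times. When the spare capacity ε is small, the least mean queue is $C_1\varepsilon^{-1}-C_2\varepsilon^{-1/2}+o(\varepsilon^{-1/2})$. Both coefficients are explicit, and the second involves $\zeta(1/2)$. An explicit fixed cycle attains both terms. The expansion also holds for general independent headways with slightly more than four moments.

## I. Introduction

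The timing of a single traffic light is the basic problem of urban traffic control. Fouladvand and Nematollahi [1] treated it for constant arrival rates and a given period $T$. By minimizing the time spent waiting at red, they obtained the green-time $\alpha_1T/(\alpha_1+\alpha_2)$ for two lightly loaded streets with arrival rates $\alpha_1,\alpha_2$. They left random headways for later work. Fluctuating arrivals were subsequently simulated [2], and the deterministic model was optimized in greater generality [3,4].

In traffic engineering, the queue at a *given* fixed-cycle signal has been solved exactly for random arrivals [5–7]. Its optimization has rested on approximate delay formulas, as in the work of Webster [8], Allsop [9] and Newell [10], and in the related theory of fixed-time polling [11]. The closest rigorous work is that of Boon, Janssen, van Leeuwaarden and Timmerman [12]. They prove a Gaussian random walk limit for long cycles. Regarding the exact allocation problem as intractable, they then optimize asymptotic approximations at a prescribed period.

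These studies of signals with random arrivals assume that all cycles are identical. To our knowledge, the least waiting time achievable by an arbitrary timetable has not been determined. The difficulty is that unequal cycles are coupled by the queues left over from one green to the next. A timetable could, for instance, place its long reds where these queues tend to be short.

In this paper we solve the exact allocation problem at a given period, and we determine the optimum over all timetables near saturation. For fixed cycles, the leading term of our expansion is what the classical approximations suggest [8,10], with a square-root allocation of spare green as in [12]. The main new result is that no timetable improves on this term, or on the next one.

The paper is arranged as follows. Section II introduces the model. Section III optimizes fixed cycles, and Section IV proves the matching lower bound for unequal cycles. Section V treats general headways. Section VI compares the optimum with Webster's rule and with adaptive control, and Section VII concludes.

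## II. Formulation of the Model

### A. The crossroads and its signal plans

There are $M\ge2$ streams, each with its own phase. The one-way to one-way crossroads of [1] has $M=2$, and the one-way to two-way crossroads has $M=3$. Stream $i$ has arrival rate $\alpha_i$ and passing rate $\beta_i$. We put

$$\rho_i=\alpha_i/\beta_i,\qquad \varepsilon=1-\sum_i\rho_i>0 .$$

Until Section V, the number of arrivals by time $t$ is $\hat A_i(\alpha_it)$. Here $\hat A_i$ is a nondecreasing Lévy process, and $\hat A_i(1)$ has mean 1, variance $c_i^2>0$ and a finite fourth moment. Poisson traffic has $c_i=1$, and compound Poisson traffic describes platoons.

We measure traffic in seconds of green. The input $A_i(t)=\hat A_i(\alpha_it)/\beta_i$ has mean rate $\rho_i$ and variance rate $\sigma_i^2=c_i^2\rho_i/\beta_i$. The queue $Q_i\ge0$ is fed by $A_i$ and served at unit rate during green. It holds $\beta_iQ_i$ vehicles, a departing vehicle being counted fractionally.

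A *pretimed plan* serves the streams in cyclic order. Its green-times are arbitrary nonnegative numbers chosen in advance, and they may differ from cycle to cycle. Each green is followed by a fixed clearance interval, and these intervals add up to $L>0$ per cycle. For $M=2$ this covers every timetable, since additional all-red time cannot shorten a queue. A *fixed cycle* is a plan whose cycles are identical.

The total waiting time per unit time is

$$J=\limsup_{H\to\infty}\frac1H\int_0^H\sum_i\beta_i\,\mathbb EQ_i(t)\,dt. \tag{1}$$

Each queue starts in the stationary state of a permanent green, whose mean is $q_i=\sigma_i^2/[2(1-\rho_i)]$. An empty start would change $J$ by at most $\sum_i\beta_iq_i$.

*Near saturation* means that the $\alpha_i$ tend to positive limits with $\varepsilon\to0$, all other data being fixed. The letter $C$ denotes constants independent of $\varepsilon$, $H$ and the plan.

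### B. The total waiting time

We consider one stream and drop its index. We use a busy-period decomposition of the kind introduced by Ott [13]; see also [14].

Attach a class to each red. This class receives the traffic arriving during that red, and also the traffic arriving while the class is being served. During green, serve the most recent nonempty class. If there is none, give both the service and the arrivals to a base class, which holds the initial queue. This bookkeeping does not change $Q$.

By the strong Markov property, the classes may be fed by independent copies of $A$. The base class is then a stationary queue run on an independent clock, so its mean is always $q$.

The green needed to clear an amount $x$, together with the traffic that joins it meanwhile, is a nondecreasing Lévy process in $x$. Its mean is $x/(1-\rho)$ and its variance is $x\sigma^2/(1-\rho)^3$. Hence the green needed for the traffic of $u$ seconds of red is a nondecreasing Lévy process $B(u)$, with mean and variance rates

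$$b=\frac{\rho}{1-\rho},\qquad v=\frac{\sigma^2}{(1-\rho)^3}. \tag{2}$$

Its first four moments stay bounded near saturation, because each $\rho_i$ stays away from 1.

Let $W(t)$ be the green still needed by all the non-base classes. Wald's identity gives $\mathbb EQ=q+(1-\rho)\mathbb EW$. During red, $W$ grows by the increments of $B$. During green it falls at unit rate until it reaches zero.

It is convenient to use a clock $u$ that runs only during red. On this clock the reds begin at $0=u_0<u_1<\cdots$ and have lengths $r_k=u_{k+1}-u_k$, while the greens are instantaneous. Let $G(u)$ be the green given up to and including clock value $u$. On this clock $W$ becomes

$$V(u)=\max_{u_k\le u}\,\big[B(u)-B(u_k)-G(u)+G(u_k)\big]. \tag{3}$$

The derivative of $\mathbb EW^2$ is $-2\mathbb EW$ during green and $2b\,\mathbb EW+v$ during red. Integrate this over $[0,H]$, and let $R$ be the total red in that interval. Since $(1-\rho)(1+b)=1$, we obtain

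$$\int_0^H\mathbb EQ\,dt=\int_0^R\mathbb EV\,du+qH+\frac{1-\rho}{2}\big[vR-\mathbb EW(H)^2\big]. \tag{4}$$

The last term is negligible along any sequence $H\to\infty$ on which $\mathbb EQ(H)$ is bounded. Indeed, (3) gives

$$W(H)\le\mathbb EW(H)+2\sup_{u\le H}|B(u)-bu| .$$

The martingale moment inequalities then yield $\mathbb EW(H)^3=O(H^{3/2})$. By the Cauchy–Schwarz inequality,

$$\mathbb EW(H)^2\le[\mathbb EW(H)\,\mathbb EW(H)^3]^{1/2}=O(H^{3/4}). \tag{5}$$

## III. Fixed Cycles

### A. Optimum green-times for a given period

Let the stream have green $g$ and red $r=T-g$. It is stable exactly when $g>\rho T$. By (3), the values of $W$ at the ends of the greens follow the recursion $W'=[W+B(r)-g]^+$. Spitzer's identity gives their stationary mean,

$$w(r)=\sum_{n\ge1}\frac1n\,\mathbb E\,[B(nr)+nr-nT]^+ . \tag{6}$$

Equations (4) and (5) now give

$$J=\sum_i\beta_i\Big[q_i+\frac{\Phi_i(r_i)}T\Big],\qquad \Phi(r)=r\,w(r)+\frac{br^2}2+\frac{\sigma^2r}{2(1-\rho)^2}. \tag{7}$$

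For Poisson traffic the terms of (6) are explicit, through the generalized Poisson law

$$\mathbb P(\beta B(t)=k)=\alpha t\,(\alpha t+\rho k)^{k-1}e^{-\alpha t-\rho k}/k!\,.$$

We claim that $w$ is convex. Put $\tilde B(t)=B(t)+t$ and $\psi(z)=(z-nT)^+$. Then

$$\mathbb E\psi(\tilde B(t+t'))-\mathbb E\psi(\tilde B(t))=\mathbb E\chi(\tilde B(t)),\qquad \chi(z)=\mathbb E\psi(z+\tilde B(t'))-\psi(z).$$

The function $\chi$ is nonnegative and nondecreasing, and $\tilde B$ is nondecreasing. So every term of (6) is nondecreasing and convex in $r$. The same then holds for $rw(r)$, and $\Phi$ is strictly convex.

Next put $\delta=g/r-b$, $X(u)=B(u)-(b+\delta)u$ and $f(t)=\mathbb EX(t)^+/t$. We have $f\le b$, and $f$ is nonincreasing because $X(t)/t$ is a reversed martingale. Spitzer's identity in discrete and in continuous time, with the Pollaczek–Khinchine formula, gives

$$w=r\sum_{n\ge1}f(nr),\qquad \int_0^\infty f\,dt=\mathbb E\sup_{u\ge0}X(u)=\frac v{2\delta}. \tag{8}$$

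Thus $w\ge v/(2\delta)-br$, which diverges as $g\downarrow\rho T$. We have proved the following.

**Theorem 1.** *For every $T>L/\varepsilon$, the waiting time (7) is strictly convex on the set $\{g_i>\rho_iT,\ \sum_i g_i=T-L\}$ and has a unique minimum there. The minimum is characterized by the existence of a number $\mu$ such that*

$$\beta_i\Phi_i'(r_i-)\le\mu\le\beta_i\Phi_i'(r_i+)\quad\text{for all }i. \tag{9}$$

The argument also applies if, as in [1], only the waiting at red is counted. The cost of a stream per cycle is then $\beta[qr+(1-\rho)(rw+br^2/2)]$. Without fluctuations this equals $\alpha r^2/2$, and for $L=0$ we recover the formula of [1].

In the slotted model of [5,7,12], a queue that empties stays empty for the rest of the green. There is then no base class, and the mean leftover queue is $(1-\rho)w(r)$, which is convex in the integer $r$ by the same proof. The allocation problem of [12] with integer greens is therefore solved exactly by a greedy rule. Start from the shortest stable greens, and give each further slot to the stream that gains most from it.

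### B. The period near saturation

Write $g_i=(\rho_i+s_i)T$, so that $\sum_i s_i+L/T=\varepsilon$. Suppose that $1/T$ and all the $s_i$ are of exact order $\varepsilon$. Then $\delta=s/[(1-\rho)(1-\rho-s)]$, and $\delta r$ is bounded. By (8),

$$\frac v{2\delta}-w=r\sum_{n\ge1}\int_{n-1}^n[f(rt)-f(rn)]\,dt .$$

The integrands are nonnegative. The central limit theorem gives $\sqrt{r/v}\,f(rt)\to(2\pi t)^{-1/2}$. Fatou's lemma therefore yields $w\le v/(2\delta)-(\lambda-o(1))\sqrt{vr}$, where

$$\lambda=\frac1{\sqrt{2\pi}}\lim_{n\to\infty}\Big(2\sqrt n-\sum_{j\le n}j^{-1/2}\Big)=-\frac{\zeta(1/2)}{\sqrt{2\pi}}=0.5826\ldots$$

This is the familiar constant of the Gaussian random walk [12,15]. Define

$$F=\frac12\sum_i\alpha_i(1-\rho_i),\qquad a=\sum_ic_i\sqrt{\alpha_i},\qquad D=\sqrt{FL}+\sum_ic_i\sqrt{\rho_i/2}. \tag{10}$$

Substitution in (7) gives

$$J\le FT+\sum_i\frac{c_i^2\rho_i}{2s_i}-\lambda a\sqrt T+o(\varepsilon^{-1/2}). \tag{11}$$

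By the Cauchy–Schwarz inequality, the minimum of the first two terms under the constraint is $D^2/\varepsilon$. It is attained at $s_i^*=\varepsilon c_i\sqrt{\rho_i/2}\,/D$, that is, at

$$T^*=\frac D\varepsilon\sqrt{\frac LF},\qquad g_i^*=\rho_iT^*+c_i\sqrt{\frac{\rho_iL}{2F}} . \tag{12}$$

This fixed cycle has

$$J\le D^2/\varepsilon-\lambda a\sqrt{T^*}+o(\varepsilon^{-1/2}). \tag{13}$$

## IV. Unequal Cycles

We now show that no plan does better than (13). The idea is to bound the maximum in (3) from below by a randomly selected term. We arrange the selection so that the individual green-times cancel on average.

Take any plan with $J<\infty$. There is a sequence $H\to\infty$ along which all the $\mathbb EQ_i(H)$ are bounded. Passing to a subsequence, the green fractions converge to limits $\rho_i+s_i$, and the number of cycles per unit time converges to a limit $\nu$. The queues being bounded in mean, we have

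$$s_i\ge0,\qquad \sum_is_i+L\nu=\varepsilon. \tag{14}$$

Below, $o(H)$ refers to this sequence, with $\varepsilon$ held fixed.

### A. A lower bound for one stream

Stop the plan at $H$, truncating the last red or green. Continue $V$ beyond $R$ with no further green. Choose the parameters

$$r^*=(1-\rho)T^*,\qquad \delta=s^*/(1-\rho)^2,\qquad \gamma=b+\delta .$$

They do not depend on the plan, and $\delta r^*$ is bounded. Extend $B$ to the whole line and set

$$X(u)=B(u)-\gamma u,\qquad \xi(u)=G(u)-\gamma u,\qquad Y(u)=X(u)-\inf_{t\le u}X(t).$$

The process $Y$ is a stationary queue with mean $v/(2\delta)$. Let $\theta(x)$ be its first zero at or after $x$. Given the past, $\theta(x)-x$ has mean $Y(x)/\delta$. Its unconditional mean is therefore $m=v/(2\delta^2)$. Our moment assumption also makes $\mathbb E(\theta(x)-x)^2$ and $\mathbb E\int_x^{\theta(x)}Y\,du$ finite.

Cut $[0,R]$ into segments, each a union of consecutive reds. To a segment $S=[x,y]$ attach the random interval $U_S=[\theta(x),\theta(y))$. These intervals tile $[\theta(0),\theta(R))$, and $\mathbb E|U_S|=|S|$. For $u\in U_S$, the running infimum of $X$ was reached within $S$. Hence $Y(u)\le X(u)-\inf_SX$.

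In each segment we select the starting point $\kappa_S$ of one of its reds. The selection may use the increments of $X$ on $S$ and independent randomization. We call it *balanced* if

$$\mathbb E\big[|U_S|\,;\ \kappa_S=u_k\big]=r_k\quad\text{for every red }k\text{ in }S. \tag{15}$$

Its *loss* is $\ell_S=\mathbb E[\,|U_S|\,(X(\kappa_S)-\inf_SX)]$.

Suppose that all selections are balanced, and that every segment is either a single red or has length at most $h$. Then $\kappa_S\le u+h$ for $u\in U_S$, and (3) gives

$$V(u+h)\ge Y(u)+[X(u+h)-X(u)]-[X(\kappa_S)-\inf_SX]+\xi(\kappa_S)-\xi(u+h).$$

We integrate over $[\theta(0),\theta(R))$ and take expectations term by term.

1. The first term gives $Rv/(2\delta)$, by stationarity.
2. The second gives $-\delta hR$, because $\theta(0)$ and $\theta(R)$ are stopping times.
3. The third gives $-\sum_S\ell_S$.
4. By (15), the fourth gives $\sum_kr_k\xi(u_k)=\int_0^R\xi\,du+\frac\gamma2\sum_kr_k^2$.
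5. We have $\xi(u)\le\xi(R)$ for $u\ge R$, and $\xi(u)\ge-\gamma u$ for $u\ge0$. So the last term gives at least $-\int_0^R\xi\,du-(m+h)\xi(R)-\frac\gamma2\mathbb E(\theta(0)+h)^2$.

On the left, the contribution of clock values beyond $R$ is at most

$$\mathbb E\big[(\theta(R)-R+h)\,\big(W(H)+B(\theta(R)+h)-B(R)\big)\big].$$

This is $o(H)$ by (5) and the Cauchy–Schwarz inequality, since $B(\theta(R))-B(R)\le\gamma(\theta(R)-R)$. Altogether,

$$\int_0^R\mathbb EV\,du\ge\frac{Rv}{2\delta}+\frac\gamma2\sum_kr_k^2-(m+h)\xi(R)-\delta hR-\sum_S\ell_S-o(H). \tag{16}$$

The greens of this stream now appear only through their total, in $\xi(R)$. It remains to estimate the losses.

### B. The loss of a single red

For $S=[x,y]$ put $I=X(x)-\inf_SX$ and $I'=X(y)-\inf_SX$. The interval $U_S$ is empty unless $\theta(x)\le y$. In that case $Y(x)\le I$ and $Y(y)\le I'$. Since $Y(x)$ is independent of the increments on $S$,

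$$\mathbb E\big[|U_S|\ \big|\ \text{increments on }S\big]\le P(I)\,(|S|+I'/\delta),\qquad P(z)=\mathbb P(Y\le z). \tag{17}$$

Let $\Pi$ be the Lévy measure of $B$, with first and third moments $b'$ and $v_3$. The Pollaczek–Khinchine formula bounds $P$ by $\delta/b'$ times the renewal function of the density $\Pi(z,\infty)/b'$. This density has moments $\mu_1=v/(2b')$ and $\mu_2=v_3/(3b')$. By Lorden's inequality [16], the renewal function is at most $z/\mu_1+\mu_2/\mu_1^2$. Hence

$$P(z)\le\min\{1,\ \delta(2z/v+C)\}. \tag{18}$$

The martingale moment inequalities also give

$$\|I\|_4\le\delta|S|+C(1+\sqrt{|S|}),\qquad \|I'\|_4\le C(1+\sqrt{|S|}). \tag{19}$$

If $S$ is a single red of length $r$, the only selection is $\kappa_S=x$, and it is balanced. Its loss is $\mathbb E[|U_S|I]$. For $r\le\delta^{-2}$, the second bound in (18) gives $\ell_S\le C(1+\sqrt r)^3$. For $r>\delta^{-2}$, the first gives $\ell_S\le C\delta r^2$. Since $\delta\le C/r^*$, in both cases

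$$\ell_S\le C\big[(r^*)^{3/2}+(r-r^*)^2/\sqrt{r^*}\,\big]. \tag{20}$$

### C. The loss of a group of nearly equal reds

We need a sharper bound for typical reds. We claim that for every $\eta>0$ there are $n$ and $0<\eta'<1$ with the following property, for all small $\varepsilon$. If $S$ consists of $n$ reds, each satisfying $|r_k-r^*|\le\eta'r^*$, then some balanced selection has

$$\ell_S\le(\lambda+2\eta)\sqrt{vr^*}\,|S|. \tag{21}$$

*A Brownian selection.* Let $\omega$ be a standard Brownian motion on $[0,n]$, with $I$ and $I'$ defined as above. Reweight its law by the factor $2II'/n$.

By Denisov's theorem [17], the time $t_*$ of the minimum originally has density $1/(\pi\sqrt{t(n-t)})$. Given $t_*$, the two sides of the path are independent Brownian meanders. By Imhof's relation [18], a meander of length $t$ has density $\sqrt{\pi t/2}/Z(t)$ with respect to a three-dimensional Bessel process $Z$. These factors multiply with $2II'/n$ to give the constant $1/n$.

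The reweighted law is thus a probability law, under which $t_*$ is uniform on $[0,n]$. Moreover, $\omega(t_*+t)-\omega(t_*)$ is the restriction of a two-sided Bessel process $Z(t)$ independent of $t_*$. We extend $Z$ to the whole line by extra randomization.

Write $t_*=k+U$, with $k$ an integer and $U\in[0,1)$. Let $j$ minimize $Z(j-U)$ over the integers $|j|\le p$, and select the index $k+j$ modulo $n$. This index is uniform on $\{0,\dots,n-1\}$, because $k$ is uniform and independent of $(Z,U)$.

Reduction modulo $n$ can occur only if $k$ is within $p$ of an end. That event has probability at most $2p/n$ and is independent of $Z$. Also $\mathbb E\sup_{|t|\le n}Z(t)\le C\sqrt n$. The mean height $\Lambda$ of the selected point above the minimum therefore satisfies

$$\Lambda\le\mathbb E\min_{|j|\le p}Z(j-U)+Cp/\sqrt n .$$

Asmussen, Glynn and Pitman [15] proved that $\mathbb E\min_{j\in\mathbb Z}Z(j-U)=\lambda$. Choosing first $p$ and then $n$ large, we get $\Lambda\le\lambda+\eta$.

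*Transfer to the traffic process.* Fix this $n$. It suffices to prove (21) eventually along every sequence on which $\varepsilon\to0$ and all $n$ ratios $r_k/r^*$ tend to 1. The paths

$$\varphi(t)=\frac{X(x+|S|t/n)-X(x)}{\sqrt{vr^*}},\qquad 0\le t\le n,$$

converge in law to $\omega$, and the rescaled starting points of the reds tend to $0,\dots,n-1$. By Skorokhod's representation we may assume that $\varphi\to\omega$ uniformly. By (19), the suprema of $|\varphi|$ are bounded in $L^4$.

Let $\Omega$ be the left side of (17) divided by $r^*$. By (17) and (18),

$$\Omega\le\bar\Omega=(2I/v+C)(\delta|S|+I')/r^* .$$

The variables $\bar\Omega$ are bounded in $L^2$ and converge to the Brownian weight $2II'$, whose mean is $n$. On the other hand, $\mathbb E\Omega=|S|/r^*\to n$. Hence $\Omega$ converges to the same weight in $L^1$. The products $\Omega\sup|\varphi|$ are bounded in $L^{4/3}$, so they are uniformly integrable.

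Use the index selected from the coupled $\omega$. Its conditional law given $\varphi$ defines an admissible randomized selection. The weights $\pi_k=\mathbb E[\Omega;\kappa_S=u_k]$ tend to 1, and $\ell_S/(\sqrt{vr^*}\,|S|)\to\Lambda$.

To obtain exact balance, keep the index $k$ with probability $\min\{1,r_k/(r^*\pi_k)\}$. Otherwise redraw it in proportion to the deficits $(r_j/r^*-\pi_j)^+$. Since $\sum_k\pi_k=\sum_kr_k/r^*$, this gives (15). The probability of redrawing tends to zero, so by uniform integrability the limiting loss is unchanged. This proves (21).

### D. The whole crossroads

Divide the reds of each stream into consecutive groups of $n$, and put

$$\Delta=\frac1H\sum_k(r_k-r^*)^2 .$$

A group meeting the condition of (21) is taken as one segment. Every other group, including an incomplete last one, is split into single reds. There are at most $1+H\Delta/(\eta'r^*)^2$ such groups. We may take $h=2nr^*$. By (20) and (21),

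$$\frac1H\sum_S\ell_S\le(\lambda+2\eta)\sqrt{vr^*}\,\frac RH+C_\eta\sqrt\varepsilon\,\Delta+\frac{o(H)}H, \tag{22}$$

where $C_\eta$ may depend on $\eta$.

We now evaluate the terms of (16). As $H\to\infty$,

$$\frac RH\to1-\rho-s,\qquad \frac{\xi(R)}H\to\frac{s-s^*}{1-\rho}+\delta s,\qquad \frac1H\sum_kr_k^2-\Delta\to2r^*(1-\rho-s)-\nu(r^*)^2 .$$

Our choice of $\delta$ gives, for every stream,

$$\frac{\beta m}{1-\rho}=\frac{D^2}{\varepsilon^2},\qquad \frac{\beta(1-\rho)v}{2\delta}=\frac{c^2\rho}{2s^*},\qquad \beta(1-\rho)\sqrt{vr^*}=c\sqrt{\alpha T^*}.$$

Recall also that $0\le s\le\varepsilon$ and $\gamma\ge b$. For small $\varepsilon$, the term $C_\eta\sqrt\varepsilon\,\Delta$ in (22) is at most $b\Delta/4$. By (4), (5) and (16), the contribution of the stream to the time average in (1) is therefore, for large $H$, at least

$$\frac{c^2\rho}{2s^*}-\frac{D^2}{\varepsilon^2}(s-s^*)+\alpha(1-\rho)\Big[T^*-\frac{\nu(T^*)^2}2\Big]-(\lambda+2\eta)c\sqrt{\alpha T^*}+\frac{\beta b}4\Delta-C_\eta .$$

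Sum this over the streams. By (12) and (14), the second terms add up to $F(T^*)^2(\nu-1/T^*)$. The third terms add up to $2FT^*-F\nu(T^*)^2$. The switching frequency $\nu$ cancels, and we are left with

$$J\ge\frac{D^2}\varepsilon-(\lambda+2\eta)\,a\sqrt{T^*}+\frac14\limsup_H\sum_i\beta_ib_i\Delta_i-C_\eta . \tag{23}$$

The constant and the threshold on $\varepsilon$ do not depend on the plan, and $\eta$ is arbitrary. Thus (23) matches (13).

For a stable fixed cycle we have $\Delta_i\to(r_i-r_i^*)^2/T$ and $r_i=(1-\rho_i)T+O(\varepsilon T)$. If its waiting time is within $o(\varepsilon^{-1/2})$ of the optimum, (23) forces $(r_i-r_i^*)^2=o(\varepsilon^{-1/2})\,T$. This gives first $T=O(1/\varepsilon)$ and then $T-T^*=o(\varepsilon^{-3/4})$. We arrive at our main result.

**Theorem 2.** *Near saturation, the infimum of $J$ over all pretimed plans, periodic or not, is*

$$J^*=\frac{D^2}\varepsilon+\frac{\zeta(1/2)}{\sqrt{2\pi}}\,a\sqrt{T^*}+o(\varepsilon^{-1/2}), \tag{24}$$

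*with $D$, $a$ and $T^*$ given by (10) and (12). The fixed cycle (12) attains this expansion. Every fixed cycle that attains it has $T=T^*(1+o(\varepsilon^{1/4}))$.*

## V. General Headways

We now take the random headways proposed in [1]. Let stream $i$ be a stationary renewal process, whose headways are independent copies of a fixed positive variable divided by $\alpha_i$. This variable has mean 1, variance $c_i^2>0$ and a finite moment of some order $p>4$.

Fix a stream and a time $t$. Let $t_k$ be the time elapsed since the $k$th most recent arrival, with $t_0=0$. Let $\mathcal G$ be the cumulative green in real time, the light being green before time zero. Then

$$Q(t)=\sup_{k\ge0}\,[k/\beta-\mathcal G(t)+\mathcal G(t-t_k)]. \tag{25}$$

We compare this stream with one in which batches of size $c^2$ arrive at Poisson rate $\alpha/c^2$. The latter is covered by Theorem 2, with the same $\alpha$ and $c$. It obeys (25) with $k/\beta$ replaced by $jc^2/\beta$ and with its own elapsed times $t'_j$.

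Sakhanenko's theorem [19] couples the first $K$ partial sums of centered i.i.d. variables to a Brownian motion, with a maximal error whose $L^p$ norm is at most $CK^{1/p}$. Apply it on dyadic blocks to both sequences. They have the same mean and variance per vehicle, so they can be coupled to the same Brownian motion. This gives

$$\big\|\,e_K\big\|_p\le CK^{1/p},\qquad e_K=\max_{1\le k\le K}\big|t_k-t_1-t'_{\lceil k/c^2\rceil}\big| .$$

Shifting an index by a bounded amount preserves this bound. The first elapsed time $t_1$ has bounded mean.

Let $Q^\pm$ be the batch queues with arrival rate multiplied by $1\pm\eta$. Their elapsed times are $t'_j/(1\pm\eta)$. To compare $Q$ with $Q^+$, match $k$ with $j=\lceil k/c^2\rceil$. To compare $Q^-$ with $Q$, match $j$ with $k=\lceil jc^2\rceil$.

The function $\mathcal G$ is nondecreasing and 1-Lipschitz. So in each comparison the error is at most the supremum of the coupling error less a margin of $\eta t'_j/2$. The sequence $t'_j$ falls below half its mean by an amount whose supremum has bounded mean. The expected error is therefore at most

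$$C+\sum_{K=1,2,4,\dots}\mathbb E(e_K-\eta K/C)^+\le C+C\sum_K\min\{K^{1/p},\,K(\eta K)^{1-p}\}\le C\eta^{-1/(p-1)} .$$

Consequently, for every plan and every $t$,

$$\mathbb EQ^-(t)-C\eta^{-1/(p-1)}\le\mathbb EQ(t)\le\mathbb EQ^+(t)+C\eta^{-1/(p-1)} .$$

Take $\eta=\varepsilon^z$ with $3/2<z<(p-1)/2$. The error above is then $o(\varepsilon^{-1/2})$. The change of rates alters (11), (24) and $T^*$ by $O(\eta/\varepsilon^2)$, which is also $o(\varepsilon^{-1/2})$. Applying (23) to $Q^-$ and (11) to $Q^+$, we obtain:

**Theorem 3.** *Theorem 2 holds for renewal arrivals with a finite headway moment of order greater than four, with $c_i$ the coefficient of variation of the headways.*

## VI. Comparison with Webster's Rule and with Adaptive Control

Webster [8] recommends the period $(1.5L+5)/\varepsilon$, in seconds, with greens proportional to $\rho_i$. Equation (12) has instead the form $(L+\text{const}\cdot\sqrt L)/\varepsilon$, and it shares the spare green in proportion to $c_i\sqrt{\rho_i}$.

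For two identical Poisson streets with a passing rate of one vehicle in two seconds, (12) gives $\varepsilon T^*\to L+\sqrt{8L}$. The tangent to this curve at $L=8$ is $1.5L+4$. Webster's period is thus close to optimal in this standard case, although it does not contain the dependence on the passing rates and the headway variances.

Reference [1] compared fixed timing with an adaptive controller. Our lower bound allows such a comparison for all pretimed plans at once. Take independent Poisson streams with a common $\beta$, and let the controller end each green when its queue empties. The pseudo-conservation law [20] gives

$$J_{\rm ad}=\frac{x_0^2+x_1^2+\dots+x_M^2}{\varepsilon}+O(1),\qquad x_0=\sqrt{FL},\quad x_i=\sqrt{\rho_i/2}.$$

By Theorem 2, with the $x_j$ evaluated at saturation,

$$\frac{J^*}{J_{\rm ad}}\to\frac{(x_0+\dots+x_M)^2}{x_0^2+\dots+x_M^2}\in(1,\,M+1]. \tag{26}$$

The value $M+1$ is attained when all $\rho_i=1/M$ and $\beta L=1/(M-1)$. For the two streets above with $L=8$ seconds, the limit is $8/3$. No redesign of the timetable can remove this factor.

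## VII. Summary and Conclusion

We have optimized an isolated crossroads with random arrivals, first over the green-times of a given period and then over all pretimed plans. The table collects the results.

| Problem | Optimum | Validity |
|---|---|---|
| Green-times, given period | Unique solution of (9) | Exact; Lévy arrivals, every $T>L/\varepsilon$ |
| Period and green-times | Eq. (12) | Optimal up to $o(\varepsilon^{-1/2})$; Lévy or renewal arrivals |
| All pretimed plans | $D^2/\varepsilon-\lambda a\sqrt{T^*}+o(\varepsilon^{-1/2})$ | $\varepsilon\to0$; Lévy or renewal arrivals |
| Ratio to queue-clearing control | Eq. (26), at most $M+1$ | $\varepsilon\to0$; Poisson arrivals, equal passing rates |

Two questions remain open. We have not shown that a fixed cycle is exactly optimal among all plans at a given positive $\varepsilon$. Also, for three or more phases we have kept the cyclic order, so plans that serve some streams more often than others are not covered. For the one-way to one-way crossroads there is no such restriction.
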